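\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title{Separated subspaces and covers of compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\tow}{\mathfrak{t}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\ls}{ls}
\DeclareMathOperator{\rs}{rs}
\DeclareMathOperator{\sep}{sep}
\begin{document}
\begin{abstract}
We prove in $\ZFC$ that a compact Hausdorff space is scattered if it is a union of fewer than $\cont$ subspaces, each of them left-separated or right-separated. This settles a question of Juh\'asz and van Mill and improves the bound $\covM$ of Gerlits, Juh\'asz, and Szentmikl\'ossy. We also show that $\Delta(X) \leq 2^{\dis(X)}$ for compact $X$ and that equality can hold, which answers a question of Juh\'asz and Szentmikl\'ossy in the negative.
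\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}
This note settles two questions about covering a compact space by small subspaces. All spaces are Hausdorff, and compact spaces are nonempty. A space is \emph{crowded} if it is nonempty and has no isolated points, and \emph{scattered} if it has no crowded subspace. It is \emph{left-separated} if it has a well-ordering whose initial segments are closed, and \emph{right-separated} if it has one whose initial segments are open. The right-separated spaces are exactly the scattered ones. We call a space \emph{separated} if it is left-separated or right-separated.

\begin{Def} \label{def:numbers}
$\dis(X)$ is the least infinite $\kappa$ such that $X$ is a union of $\kappa$ discrete subspaces. The cardinals $\ls(X)$, $\rs(X)$, and $\sep(X)$ are defined in the same way from left-separated, right-separated, and separated subspaces. $\Delta(X)$ is the least size of a nonempty open subset of $X$.
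\end{Def}

A discrete space is both left-separated and right-separated. So $\ls(X)$ and $\rs(X)$ lie between $\sep(X)$ and $\dis(X)$. For the Cantor set all four numbers equal $\cont$, and it is natural to ask whether another crowded compact space can do better.

\begin{Question}[Juh\'asz and van Mill~\cite{JvM}; see also \cite{GJS, Gr}] \label{Q:main}
Do $\ls(X) \geq \cont$ and $\rs(X) \geq \cont$ hold for every crowded compact space $X$?
\end{Question}

Tka\v{c}enko~\cite{Tk} proved that $\ls(X) > \omega$ for such $X$. Gerlits, Juh\'asz, and Szentmikl\'ossy~\cite{GJS} improved this to $\ls(X) \geq \covM$, where $\covM$ is the least number of meager sets covering the real line. The same bound holds for $\rs(X)$. It is consistent that $\covM = \omega_1 < \cont$, and then these results add nothing to uncountability. Gruenhage~\cite{Gr} proved that $\dis(X) \geq \cont$ by showing that perfect maps do not raise $\dis$. He also obtained partial results on Question \ref{Q:main}. Building on his work, Juh\'asz and Szentmikl\'ossy~\cite{JS} showed that $\dis(X) \geq 2^{\lambda}$ whenever $X$ is compact and all its points have character at least $\lambda$. In both theorems a known lower bound for $\Delta(X)$ turns out to be a lower bound for $\dis(X)$, which suggests the following.

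\begin{Question}[Juh\'asz and Szentmikl\'ossy~\cite{JS}; see also \cite{Sp}] \label{Q:delta}
Is $\dis(X) \geq \Delta(X)$ for every compact space $X$?
\end{Question}

Spadaro~\cite{Sp} proved this inequality for Baire metric spaces and gave non-compact Baire spaces for which it fails. As far as we know, both questions have remained open.

Our method resembles that of the Main Lemma of Mildenberger, Raghavan, and Stepr\=ans~\cite{MRS}, which develops an argument of Shelah~\cite{Sh}. They have to find an infinite set almost disjoint from fewer than $\cont$ given sets. Each given set is represented by a node, and a binary tree is grown by repeated splitting so that each node blocks at most one branch. An unblocked branch is chosen first, and only then is the set attached to it thinned out to avoid the given sets. Our steps occur in the same order. The difficulty is that our obstacles come with no nodes, and a single separated subspace may meet every branch of a Cantor scheme. We therefore list in advance, for all branches at once, the points at which the thinning could get stuck. The list turns out to be no larger than the number of subspaces. These points take the place of the nodes, and along a branch that misses them the thinning can be continued transfinitely. The idea of removing a left-separated set by passing to limits of its earlier points goes back to \cite{Tk}, and branching families of closed sets were used for discrete covers in \cite{JS}.

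In Section \ref{sec:main} we answer Question \ref{Q:main} positively, in the stronger form $\sep(X) \geq \cont$. The same lemma extends the theorem of \cite{JS} from $\dis$ to $\sep$. In Section \ref{sec:delta} we show that the answer to Question \ref{Q:delta} is negative and that the best general inequality is $\Delta(X) \leq 2^{\dis(X)}$. Everything is proved in $\ZFC$.

We do not know whether a continuous map between compact spaces can raise $\ls$.

\section{Removing one separated set} \label{sec:step}
Throughout this section and the next, $X$ is a compact space.

\begin{Def} \label{def:base}
A \emph{filter base} is a nonempty family $\F$ of nonempty closed subsets of $X$ such that $\forall A, B \in \F \; \exists C \in \F \, [C \subset A \cap B]$. A filter base $\G$ \emph{refines} $\F$ if every member of $\F$ contains a member of $\G$.
\end{Def}

By compactness $\bigcap \F \neq \emptyset$. If $\G$ refines $\F$, then $\bigcap \G \subset \bigcap \F$. The following observation is used in both lemmas below. Suppose that a nonempty closed set $A' \subset A$ is assigned to each $A \in \F$, and that $B \subset A$ implies $B' \subset A'$. Then $\{A' : A \in \F\}$ is a filter base refining $\F$.

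Fix a sufficiently large regular cardinal $\theta$. A \emph{model} is an elementary submodel of $H(\theta)$ having $X$ and its topology as elements. Recall that if $N$ is a model, $\kappa + 1 \subset N$, and $a \in N$ has size at most $\kappa$, then $a \subset N$.

\begin{Lemma} \label{lem:left}
Let $\kappa$ be an infinite cardinal. Let $M$ and $N$ be models with $|M| \leq \kappa$, $M \in N$, and $\kappa + 1 \subset N$. Let $S \in M$ be a left-separated subspace of $X$. Suppose $\F \subset M$ is a filter base with $M \cap \bigcap \F = \emptyset$. Then there is a filter base $\G \subset N$ refining $\F$ such that $S \cap \bigcap \G = \emptyset$.
\end{Lemma}
\begin{proof}
Note that $M \subset N$. If some member of $\F$ misses $S$, take $\G = \F$. So assume that they all meet $S$. Fix in $M$ a one-to-one enumeration $\langle s_\xi : \xi < \rho \rangle$ of $S$ such that
\begin{equation} \label{eq:left}
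\forall \xi < \rho \, \bigl[ s_\xi \notin \overline{\{s_\eta : \eta < \xi\}} \bigr].
\end{equation}
For $A \in \F$ let $m(A)$ be the least $\xi$ with $s_\xi \in A$. Then $m(A) \in M$, and $B \subset A$ implies $m(B) \geq m(A)$. Put $\gamma = \sup\{m(A) : A \in \F\}$.

This supremum is not attained. For suppose that $m(A) = \gamma$. Given $B \in \F$, choose $C \in \F$ with $C \subset A \cap B$. Then $m(C) = \gamma$, so $s_\gamma \in B$. Hence $s_\gamma \in \bigcap \F$. But $s_\gamma = s_{m(A)} \in M$, contrary to the hypothesis on $\F$.

Next we check that $\gamma \in N$, although $\F$ need not be an element of $N$. Let $\Gamma$ be the closure of $M \cap \rho$ in the ordinal space $\rho + 1$, so that $\gamma \in \Gamma$. Send each $\beta \in \Gamma \setminus M$ to the least ordinal of $M$ above $\beta$, which exists because $\rho \in M$. This map is one-to-one, since between any two elements of $\Gamma \setminus M$ there is an ordinal of $M$. So $|\Gamma| \leq \kappa$. As $\Gamma$ is definable from $M$ and $\rho$, we have $\Gamma \in N$, and therefore $\Gamma \subset N$.

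For $A \in \F$ define
\[
A' = \overline{A \cap \{s_\xi : \xi < \gamma\}}.
\]
Then $A' \in N$ and $A' \subset A$. Also $A' \neq \emptyset$ because $m(A) < \gamma$, and $B \subset A$ implies $B' \subset A'$. So $\G = \{A' : A \in \F\} \subset N$ is a filter base refining $\F$. Suppose that $s_\xi \in \bigcap \G$. Then $s_\xi \in A$ for all $A \in \F$, whence $\xi \geq \gamma$. But $s_\xi$ is in the closure of $\{s_\eta : \eta < \gamma\}$, which contradicts \eqref{eq:left}.
\end{proof}

For a scattered set there is no need to pass to a larger model.

\begin{Lemma} \label{lem:right}
Let $M$ be a model and let $S \in M$ be a scattered subspace of $X$. Suppose $\F \subset M$ is a filter base with $M \cap \bigcap \F = \emptyset$. Then there is a filter base $\G \subset M$ refining $\F$ such that $S \cap \bigcap \G = \emptyset$.
\end{Lemma}
\begin{proof}
Let $S^{(\xi)}$ be the $\xi$th Cantor--Bendixson derivative of the space $S$. These sets are closed in $S$ and are eventually empty. For $A \in \F$ let $h(A)$ be the least $\xi$ with $A \cap S^{(\xi)} = \emptyset$. Choose $A_0 \in \F$ for which $\gamma = h(A_0)$ is as small as possible, and note that $\gamma \in M$. The members of $\F$ contained in $A_0$ form a filter base refining $\F$. Replacing $\F$ by it, we may assume that $h(A) = \gamma$ for all $A \in \F$. If $\gamma = 0$, take $\G = \F$.

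Suppose that $\gamma$ is a limit ordinal. For $A \in \F$ put
\[
A' = \bigcap_{\xi < \gamma} \overline{A \cap S^{(\xi)}}.
\]
This is a nonempty closed subset of $A$, by compactness. A point of $S \cap A'$ would belong to $S^{(\xi)}$ for every $\xi < \gamma$, hence to $A \cap S^{(\gamma)}$. So $S \cap A' = \emptyset$.

Now suppose that $\gamma = \beta + 1$. We claim that $A \cap S^{(\beta)}$ is infinite for each $A \in \F$. Otherwise choose $A \in \F$ for which $E = A \cap S^{(\beta)}$ is finite and of least size. Given $B \in \F$, choose $C \in \F$ with $C \subset A \cap B$. By minimality $C \cap S^{(\beta)} = E$, so $E \subset B$. Thus $E \subset \bigcap \F$. But $E$ is a nonempty finite set belonging to $M$, so $E \subset M$, a contradiction. For $A \in \F$ let $A'$ be the set of accumulation points of $A \cap S^{(\beta)}$ in $X$. By the claim and compactness, $A'$ is a nonempty closed subset of $A$. A point of $S \cap A'$ would be a non-isolated point of $S^{(\beta)}$, hence would lie in $A \cap S^{(\gamma)}$. So again $S \cap A' = \emptyset$.

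In both cases $A' \in M$, and $B \subset A$ implies $B' \subset A'$. Therefore $\G = \{A' : A \in \F\}$ is as required.
\end{proof}

\section{$\sep(X) \geq \cont$} \label{sec:main}
The next lemma produces the list of points mentioned in the introduction. What matters is that the set $Z$ is chosen before the filter base, and that there may be $2^\kappa$ filter bases to be served.

\begin{Lemma}[Main Lemma] \label{lem:main}
Let $\kappa$ be an infinite cardinal. Suppose $X = \bigcup_{\alpha < \kappa} S_\alpha$, where each $S_\alpha$ is separated.
\begin{enumerate}
\item For any family $\C$ of at most $\kappa$ closed subsets of $X$, there is $Z \subset X$ with $|Z| \leq \kappa$ such that $Z \cap \bigcap \F \neq \emptyset$ for every filter base $\F \subset \C$.
\item Assume that each $S_\alpha$ is scattered. If $M$ is a model with $\{S_\alpha : \alpha < \kappa\} \subset M$, then $M \cap \bigcap \F \neq \emptyset$ for every filter base $\F \subset M$.
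\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), fix a continuous increasing chain $\langle M_\alpha : \alpha \leq \kappa \rangle$ of models of size $\kappa$ such that $M_\alpha \in M_{\alpha + 1}$ for all $\alpha < \kappa$ and
\[
(\kappa + 1) \cup \C \cup \{S_\alpha : \alpha < \kappa\} \subset M_0.
\]
Put $Z = X \cap M_\kappa$. Suppose that $\F \subset \C$ is a filter base with $Z \cap \bigcap \F = \emptyset$. We build filter bases $\langle \F_\alpha : \alpha \leq \kappa \rangle$ such that
\begin{enumerate}
\item[(3)] $\F_0 = \F$, and $\F_\alpha \subset M_\alpha$ for each $\alpha \leq \kappa$;
\item[(4)] $\F_\beta$ refines $\F_\alpha$ whenever $\alpha < \beta \leq \kappa$;
\item[(5)] $S_\alpha \cap \bigcap \F_{\alpha + 1} = \emptyset$ for each $\alpha < \kappa$.
\end{enumerate}
At a limit $\beta$ put $\F_\beta = \bigcup_{\alpha < \beta} \F_\alpha$. By (4) this is a filter base, and it clearly satisfies (3) and (4). Suppose that $\alpha < \kappa$ and that $\F_\alpha$ is given. Since $\bigcap \F_\alpha \subset \bigcap \F$ and $X \cap M_\alpha \subset Z$, we have $M_\alpha \cap \bigcap \F_\alpha = \emptyset$. If $S_\alpha$ is left-separated, obtain $\F_{\alpha + 1}$ from Lemma \ref{lem:left}, with $M = M_\alpha$ and $N = M_{\alpha + 1}$. Otherwise $S_\alpha$ is scattered, and we obtain $\F_{\alpha + 1}$ from Lemma \ref{lem:right}, with $M = M_\alpha$. This completes the construction.

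By compactness there is a point in $\bigcap \F_\kappa$. By (4) and (5) it belongs to no $S_\alpha$, which is impossible.

For (2), suppose that $M \cap \bigcap \F = \emptyset$. Repeat the construction with $M_\alpha = M$ for all $\alpha$, using Lemma \ref{lem:right} at every successor step. The same contradiction results.
\end{proof}

\begin{Def} \label{def:scheme}
Let $\mu$ be an infinite cardinal. A \emph{$\mu$-scheme} in $X$ is a family $\langle F_\sigma : \sigma \in 2^{<\mu} \rangle$ of nonempty closed sets such that $F_\tau \subset F_\sigma$ whenever $\sigma \subset \tau$, and $F_{\sigma^\frown \langle 0 \rangle} \cap F_{\sigma^\frown \langle 1 \rangle} = \emptyset$ for all $\sigma$.
\end{Def}

\begin{Lemma} \label{lem:scheme}
If there is a $\mu$-scheme in $X$, then $\sep(X) \geq 2^\mu$.
\end{Lemma}
\begin{proof}
Suppose that $\kappa = \sep(X) < 2^\mu$. Let $\nu$ be the least cardinal with $2^\nu > \kappa$. Then $\nu$ is infinite, $\nu \leq \mu$, and $\nu \leq \kappa$. Hence $|2^{<\nu}| \leq \kappa$. Apply Lemma \ref{lem:main}(1) to $\C = \{F_\sigma : \sigma \in 2^{<\nu}\}$ to get $Z$. For $f \in 2^\nu$, the chain $\F_f = \{F_{f \restrict \xi} : \xi < \nu\}$ is a filter base contained in $\C$. The sets $\bigcap \F_f$ are pairwise disjoint, so each point of $Z$ lies in at most one of them. Since $|Z| \leq \kappa < 2^\nu$, there is $f$ with $Z \cap \bigcap \F_f = \emptyset$. This contradicts the choice of $Z$.
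\end{proof}

We can now answer Question \ref{Q:main}.

\begin{Theorem} \label{thm:main}
If a compact space $X$ is not scattered, then $\sep(X) \geq \cont$. In particular, $\ls(X) \geq \cont$ and $\rs(X) \geq \cont$ for every crowded compact $X$.
\end{Theorem}
\begin{proof}
Let $Y$ be a closed crowded subspace of $X$. Every nonempty open subset of $Y$ contains two nonempty open subsets of $Y$ with disjoint closures. Iterating this and taking closures gives an $\omega$-scheme. Now apply Lemma \ref{lem:scheme}.
\end{proof}

Longer schemes give larger bounds. Part (1) below is the extension of the theorem of \cite{JS}. Part (2) strengthens the classical fact that compact spaces of size less than $2^{\tow}$ are sequentially compact (see \cite{vD}), where $\tow$ is the tower number. The schemes used are the usual ones.

\begin{Theorem} \label{thm:long}
Let $X$ be compact.
\begin{enumerate}
\item If $\lambda$ is uncountable and every point of $X$ has character at least $\lambda$, then $\sep(X) \geq 2^\lambda$.
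\item If $\sep(X) < 2^{\tow}$, then $X$ is sequentially compact.
\end{enumerate}
\end{Theorem}
\begin{proof}
For (1) we build a $\lambda$-scheme in which each $F_\sigma$ is an intersection of at most $|\dom(\sigma)| + \omega$ open sets. Start with $X$ and take intersections at limit levels. Character and pseudocharacter agree in compact spaces, so $F_\sigma$ has at least two points. Choose disjoint closed $G_\delta$ sets $H_0$ and $H_1$ that both meet $F_\sigma$, and put $F_{\sigma^\frown \langle i \rangle} = F_\sigma \cap H_i$. Lemma \ref{lem:scheme} now applies.

For (2), suppose that $X$ is not sequentially compact. Fix a countably infinite $D \subset X$ such that no one-to-one sequence in $D$ converges. Every infinite $a \subset D$ has at least two accumulation points, and hence has two infinite subsets with disjoint closures. So we can choose infinite sets $a_\sigma \subset D$ for $\sigma \in 2^{<\tow}$ such that $a_\tau \subset^* a_\sigma$ whenever $\sigma \subset \tau$, and $a_{\sigma^\frown \langle 0 \rangle}$ and $a_{\sigma^\frown \langle 1 \rangle}$ have disjoint closures. At limit levels we take pseudo-intersections, which exist by the definition of $\tow$. Let $F_\sigma$ be the set of accumulation points of $a_\sigma$. These sets form a $\tow$-scheme, so $\sep(X) \geq 2^{\tow}$ by Lemma \ref{lem:scheme}.
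\end{proof}

\section{$\Delta(X) \leq 2^{\dis(X)}$} \label{sec:delta}
The second part of the Main Lemma bounds the dispersion character from above. Since $\rs(X) \leq \dis(X)$, the next theorem gives the inequality in the title of this section.

\begin{Theorem} \label{thm:upper}
If $X$ is compact, then $\Delta(X) \leq 2^{\rs(X)}$.
\end{Theorem}
\begin{proof}
Put $\kappa = \rs(X)$ and write $X = \bigcup_{\alpha < \kappa} S_\alpha$ with each $S_\alpha$ scattered. We first show that some subset of $X$ of size at most $\kappa$ is somewhere dense. Suppose not. Fix models $M_n$ of size $\kappa$, for $n \in \omega$, such that $M_n \in M_{n+1}$ and $(\kappa + 1) \cup \{S_\alpha : \alpha < \kappa\} \subset M_n$. They form an increasing chain. Put $V_0 = X$. Given a nonempty open $V_n \in M_n$, use elementarity to find a nonempty open $V_{n+1} \in M_{n+1}$ with
\[
\overline{V_{n+1}} \subset V_n \setminus \overline{X \cap M_n}.
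\]
Then $\{\overline{V_n} : n \in \omega\}$ is a filter base contained in the model $M = \bigcup_{n \in \omega} M_n$, and its intersection misses $M$. This contradicts Lemma \ref{lem:main}(2).

So there is a closed set $Y \subset X$ with nonempty interior and density at most $\kappa$. Being regular, $Y$ has a base of size at most $2^\kappa$. Fix a right-separating well-ordering of $S_\alpha \cap Y$. Each point of $S_\alpha \cap Y$ is the largest element of $S_\alpha \cap B$ for some $B$ in this base. Hence $|S_\alpha \cap Y| \leq 2^\kappa$ for all $\alpha < \kappa$, and $|Y| \leq 2^\kappa$.
\end{proof}

To see that the exponential is needed, we start with a compact space that has many points but few isolated points and few levels. We then replace each isolated point by a copy of the whole space, and repeat this $\omega$ times.

\begin{Lemma} \label{lem:example}
For every infinite cardinal $\lambda$ there is a compact zero-dimensional space $X$ with $\dis(X) \leq (2^{<\lambda})^\omega$ and $\Delta(X) \geq 2^\lambda$.
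\end{Lemma}
\begin{proof}
Let $T = 2^{\leq \lambda}$. For $\sigma \in T$ put $B_\sigma = \{\sigma \restrict \xi : \xi \leq \dom(\sigma)\}$. Give $T$ the topology generated by the sets $B_\sigma$ and their complements; this is the usual interval topology of the tree. It is Hausdorff, and $B_\sigma$ is a clopen copy of the compact ordinal space $\dom(\sigma) + 1$. So $T$ is locally compact and zero-dimensional. Let $K = T \cup \{\infty\}$ be its one-point compactification. Let $I$ be the set of those $\sigma \in T$ whose domain is $0$ or a successor ordinal. Then
\begin{enumerate}
\item $|I| = 2^{<\lambda}$, $|K \setminus I| \geq 2^\lambda$, and the points of $I$ are isolated in $K$;
\item every neighborhood of a point of $K \setminus I$ contains infinitely many points of $I$;
\item $K \setminus I$ is a union of at most $\lambda$ discrete subspaces.
\end{enumerate}
Item (1) is clear. For (2), a neighborhood of a limit node $\sigma$ contains a final segment of $B_\sigma$, and a neighborhood of $\infty$ contains the complement of finitely many sets $B_\tau$. For (3), each level of $T$ is discrete because $B_\sigma$ meets the level of $\sigma$ only in $\sigma$.

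Let $X$ be the set of all functions $y : I^{<\omega} \to K$ such that
\begin{equation} \label{eq:X}
\forall s \in I^{<\omega} \; \forall n < |s| \, \bigl[ y(s) = \infty \ \vee \ y(s \restrict n) = s(n) \bigr].
\end{equation}
This is a closed subspace of the product $K^{I^{<\omega}}$, so it is compact and zero-dimensional. For $s \in I^{<\omega}$ define the clopen set
\[
X_s = \{y \in X : \forall n < |s| \, [y(s \restrict n) = s(n)]\}.
\]
The \emph{path} of $y \in X$ is $\{s : y \in X_s\}$. It is a chain which starts at the empty sequence and continues from $s$ to $s^\frown \langle y(s) \rangle$ as long as $y(s) \in I$. By \eqref{eq:X}, $y$ takes the value $\infty$ off its path. So a point with an infinite path is determined by an element of $I^\omega$. A point whose path ends at $s$ is determined by $s$ and $y(s) \in K \setminus I$. Every pair in $I^{<\omega} \times (K \setminus I)$ arises in this way, so $|X_s| \geq 2^\lambda$ for all $s$.

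To get $\Delta(X) \geq 2^\lambda$, we check that every nonempty open set $U$ contains some $X_s$. Fix $y \in U$. Choose a finite $E \subset I^{<\omega}$ and open sets $O_e \ni y(e)$, for $e \in E$, such that every $y' \in X$ satisfying $\forall e \in E \, [y'(e) \in O_e]$ lies in $U$. If the path of $y$ is infinite, take $s$ on it longer than all members of $E$. Every point of $X_s$ agrees with $y$ on $E$, so $X_s \subset U$. Suppose instead that the path ends at $s$. We may assume that $s \in E$. By (2) there is $i \in I \cap O_s$ such that no member of $E$ extends or equals $s^\frown \langle i \rangle$. If $y' \in X_{s^\frown \langle i \rangle}$, then $y'(s) = i \in O_s$ and $y'$ agrees with $y$ on $E \setminus \{s\}$. So $X_{s^\frown \langle i \rangle} \subset U$.

Finally, let $s \in I^{<\omega}$ and let $D$ be one of the discrete sets in (3). The continuous map $y \mapsto y(s)$ is one-to-one on $\{y \in X_s : y(s) \in D\}$, so this set is discrete. There are at most $2^{<\lambda}$ sets of this form, and they cover all points with a finite path. The remaining $(2^{<\lambda})^\omega$ points are covered by singletons.
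\end{proof}

\begin{Theorem} \label{thm:delta}
There is a compact space $X$ with $\dis(X) = \cont < \Delta(X)$. There is also a crowded compact space $X$ with $\Delta(X) = 2^{\dis(X)}$.
\end{Theorem}
\begin{proof}
Let $\lambda$ be the least cardinal with $2^\lambda > \cont$. Then $\omega < \lambda \leq \cont$ and $2^{<\lambda} = \cont$. Lemma \ref{lem:example} gives a compact $X$ with $\dis(X) \leq \cont < \Delta(X)$. This $X$ is crowded, so $\dis(X) = \cont$ by Theorem \ref{thm:main}.

Next let $\lambda = \beth_{\omega_1}$, so that $(2^{<\lambda})^\omega = \lambda$. For the space $X$ of Lemma \ref{lem:example}, Theorem \ref{thm:upper} yields
\[
2^\lambda \leq \Delta(X) \leq 2^{\dis(X)} \leq 2^\lambda. \qedhere
\]
\end{proof}

\end{document}
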